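\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sph}{\mathbf S}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{Odd-dimensional rational spheres and double disk bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dimensions $n$ in which a simply connected rational homology sphere that is a double disk bundle must be homeomorphic to $\sph^n$. This happens if and only if $n$ is even or $(n+1)/2$ is a prime other than $3$. In every other dimension $n\geq 7$ there are infinitely many homotopy types. In dimensions $4k+1\geq 9$ the torsion has odd order and is periodic. We also decide which $\lfloor (n-2)/3\rfloor$-connected rational homology $n$-spheres are double disk bundles.
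\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds of non-negative sectional curvature are expected to be topologically simple. One form of this expectation is Grove's Double Soul Conjecture \cite{Gr}. It predicts that such a manifold, if simply connected, is a \emph{double disk bundle}: the union of two smooth disk bundles over closed manifolds, glued by a diffeomorphism of their boundaries. The strength of this conclusion can be tested on \emph{rational spheres}, by which we mean closed, smooth, simply connected manifolds with the rational homology of a sphere.

DeVito and Kerin \cite[Theorem A]{DK} showed that an even-dimensional rational sphere which is a double disk bundle is homeomorphic to a sphere, extending results in dimensions four \cite{GeRa} and six \cite{DGK}. In odd dimensions they showed that the middle cohomology group is cyclic, provided that the manifold is highly connected \cite[Theorem C]{DK}. In dimension five the only examples are $\sph^5$ and the Wu manifold $\SU(3)/\SO(3)$ \cite[Theorem B]{DGK}. DeVito \cite{De} classified the rational spheres with a cohomogeneity-one action. We know of no earlier classification in an odd dimension $n\geq 7$ without a connectivity or symmetry hypothesis.

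Our main result gives the exact range of dimensions in which the conclusion of \cite[Theorem A]{DK} holds.

\begin{main}\label{A}
For $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item Every $n$-dimensional rational sphere which is a double disk bundle is homeomorphic to $\sph^n$.
\item Either $n$ is even, or $(n+1)/2$ is a prime different from $3$.
\end{enumerate}
If these conditions fail and $n\neq5$, then infinitely many homotopy types of $n$-dimensional rational spheres are realized by double disk bundles.
\end{main}

Thus rigidity holds in dimensions $9,13,21,25,33,37,\dots$. In these dimensions the Double Soul Conjecture implies that a non-negatively curved rational sphere is homeomorphic to a sphere. The arithmetic condition is explained by the following periodicity theorem.

\begin{main}\label{B}
Let $M^n$ be a rational sphere with $n\equiv1 \pmod 4$ and $n\geq9$ which is not a homotopy sphere. Suppose that $M$ is the union of two disk bundles, of ranks $k_-$ and $k_+$, over connected bases. Put $h=\gcd(k_-,k_+)$. Then:
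\begin{enumerate}
\item $k_-+k_+=n+1$, $h\equiv2\pmod 4$ and $6\leq h\leq (n+1)/3$;
\item $H^h(M;\Z)$ is cyclic of odd order $d>1$, and $M$ is an $\F_p$-homology sphere for each prime $p\nmid d$;
\item for each prime $p\mid d$, multiplication by a generator of $H^h(M;\F_p)$ is an isomorphism $H^j(M;\F_p)\to H^{j+h}(M;\F_p)$ for $0\leq j\leq n-h$.
\end{enumerate}
\end{main}

The next theorem lowers the connectivity required in \cite[Theorem C]{DK} from about $n/2$ to about $n/3$, and supplies a converse.

\begin{main}\label{C}
Let $M^n$, $n\geq 6$, be an $\lfloor (n-2)/3\rfloor$-connected rational sphere. Then $M$ is a double disk bundle if and only if either $M$ is a homotopy sphere, or $n\equiv3\pmod4$, $M$ is $\frac{n-3}2$-connected and $H^{(n+1)/2}(M;\Z)$ is cyclic.
\end{main}

For $n=7$ the connectivity hypothesis is vacuous. So a $7$-dimensional rational sphere is a double disk bundle if and only if it is $2$-connected with cyclic $H^4$, as the non-negatively curved examples of \cite{GKS} are. Together with the results quoted above, this settles all dimensions up to ten.

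Finally, we construct the examples which make these statements sharp.

\begin{main}\label{D}
Let $n+1=(r+1)h$, where $h\geq4$ is even and $r\geq2$. Let $d>1$ have no prime factor $\leq n$. Then there is a rational sphere $M^n$, the union of linear disk bundles of ranks $h$ and $rh$, whose integral cohomology in degrees $0<j<n$ is $\Z_d$ for $j=h,2h,\dots,rh$ and is zero otherwise.
\end{main}

Every $h$ allowed by Theorem \ref{B} therefore occurs, starting with $(n,h)=(17,6)$. By contrast, cohomogeneity-one rational spheres of dimension $4k+1\geq9$ are homotopy spheres \cite{De}. The case $r=2$ shows that the connectivity in Theorem \ref{C} cannot be lowered when $n\equiv5\pmod6$. Periodicity can fail when $n\equiv 3\pmod 4$ (Remark \ref{R:G2}), and we do not determine all possible homology groups in those dimensions. Nor do we decide which small odd primes can divide $d$ in Theorem \ref{B}.

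The strategy is as follows. The work of Grove and Halperin \cite{GH} divides the decompositions into six types. We fix a prime $p$ and show, outside one subcase, that $H^*(M;\F_p)$ is either that of a sphere or periodic, with period a proper divisor of $n+1$. Steenrod squares and the de Rham invariant then force the period to be even and at least four. The use of Steenrod squares on periodic cohomology follows Kennard \cite{Ke}. To produce periodicity we use the two sphere bundles of the decomposition to define analogues of the divided difference operators of \cite{BGG}. Related ideas appear in the study of isoparametric submanifolds \cite{Mu,HPT} and of rank two Kac--Moody groups \cite{Ki}. The examples come from surgery on skeleta of $K(\Z_d,h-1)$.

Section \ref{S:basic} develops these tools. Section \ref{S:rigid} proves Theorem \ref{B} and the implication $(2)\Rightarrow(1)$ of Theorem \ref{A}. Section \ref{S:conn} proves Theorem \ref{C}. Section \ref{S:ex} proves Theorem \ref{D} and completes the proof of Theorem \ref{A}.

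\section{Basic structure}\label{S:basic}

Throughout, $M$ is a rational sphere of dimension $n\geq6$. Coefficients are integral unless otherwise stated, and signs depending only on degrees are often suppressed. If $\tau_j$ is the number of cyclic summands in the $p$-part of $H^j(M)$, then
\begin{equation}\label{E:tau}
\dim H^j(M;\F_p)=\tau_j+\tau_{j+1}\qquad(0<j<n).
\end{equation}
If $M$ is an $\F_p$-homology sphere for every $p$, then it is a homotopy sphere, and hence homeomorphic to $\sph^n$ \cite{Sm}.

\subsection{Double disk bundles}

Let $M=DB_-\cup_L DB_+$, with sphere bundles $\sph^{\ell_\pm}\to L\xrightarrow{\pi_\pm}B_\pm$. The bundles need not be linear. We may assume that $B_\pm$ are connected, and then $\ell_\pm\geq1$ \cite[Propositions 4.1, 4.2]{DGK}. Write
\[
a=\ell_-,\qquad b=\ell_+ .
\]
Let $f_\pm$ be a fiber of $\pi_\pm$. The group $\pi_1(L)$ is generated by the images of $\pi_1(f_\pm)$ \cite[Proposition 2.1]{DK}. Choose sections $i_\pm\colon B_\pm\to M$ in the interiors of the disk bundles, with normal bundles $\nu_\pm$. The vertical tangent bundle $T_\pm$ of $\pi_\pm$ is stably isomorphic to $\pi_\pm^*\nu_\pm$.

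By the Thom isomorphism, the sequences of the pairs $(M,B_\pm)$ take the form
\begin{equation}\label{E:pair}
H^{j-\ell_\mp-1}(B_\mp)\xrightarrow{(i_\mp)_!}H^j(M)\xrightarrow{i_\pm^*}H^j(B_\pm)\xrightarrow{\rho_\pm}H^{j-\ell_\mp}(B_\mp)\xrightarrow{(i_\mp)_!}\cdots .
\end{equation}
Here $\rho_\pm=(\pi_\mp)_!\,\pi_\pm^*$, where $(\pi_\mp)_!$ is integration over the fiber. All maps are $H^*(M)$-linear. The coefficients on $B_\mp$ are twisted by the orientation character $\epsilon_\mp$ of $\nu_\mp$. The class $t_\pm=(i_\pm)_!(1)$ restricts to the Euler class $e_\pm$ on $B_\pm$, and $(i_\pm)_!\,i_\pm^*$ is multiplication by $t_\pm$.

Let $\iota\colon F\to L$ be the homotopy fiber of $L\to M$. The following list is our starting point.

\begin{theorem}[\cite{GH,DGK,DK}]\label{T:types}
After possibly exchanging $B_-$ and $B_+$, one of the following holds. Both sphere bundles are orientable, except as stated in {\rm(IV)} and {\rm(VI)}.
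\begin{enumerate}
\item[(I)] $a=b=n-1$.
\item[(II)] $n=a+b+1$.
\item[(III)] $n=2(a+b)+1$ and $a+b$ is odd.
\item[(IV)] $a=1$, $b\geq3$ is odd and $n=2b+3$. Only $\pi_-$ is orientable, and $\pi_1(F)\cong\Z$.
\item[(V)] $a=b=\ell$ and $n=g\ell+1$, where either $\ell\in\{2,4\}$ and $g\in\{3,4,6\}$, or $(\ell,g)=(8,3)$. In degrees below $n-1$, the ring $H^*(F;\Q)$ is generated by $H^\ell(F;\Q)\cong\Q^2$.
\item[(VI)] $a=b=1$ and $n=7$. Neither bundle is orientable, and $\pi_1(F)$ is the quaternion group $Q_8$.
\end{enumerate}
\end{theorem}

Indeed, Grove and Halperin list the possible rational types of $F$, each with one factor $\Omega\sph^k$; see \cite[Table 1]{DK}. By \cite[Corollary 2.5]{DK}, which rests on \cite[Theorem 4.11]{DGK}, either $k=n$, or $k=2n-1$ with $n$ even, or $k=(n+1)/2$ with $n\equiv3\pmod4$. Comparing this with the table, and using $\ell_\pm\leq n-1$ and $n\geq6$, gives the six types. In type (I), $M$ is a union of two disks and so a homotopy sphere.

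\subsection{Periodic cohomology}

In this subsection $H^j=H^j(M;\F_p)$. A class $u\in H^h$ with $0<h\leq n$ is \emph{periodic} if multiplication by $u$ is an isomorphism $H^j\to H^{j+h}$ for $0\leq j\leq n-h$. We call $M$ \emph{$(p,h)$-periodic} if there is such a class and $h$ is a proper divisor of $n+1$.

\begin{lemma}\label{L:euclid}
If there are periodic classes of degrees $k$ and $l$ with $k+l\leq n+1$, then there is one of degree $\gcd(k,l)$.
\end{lemma}

\begin{proof}
Let $u,v$ be the classes, with $k<l$, and write $v=uw$. By the Euclidean algorithm it suffices to show that $w$ is periodic. For $0\leq j<k$ we have $j\leq n-l$. So $v$ is an isomorphism on $H^j$ and $u$ is one on $H^{j+l-k}$, and hence $w$ is an isomorphism on $H^j$. Multiplying by powers of $u$ extends this to all $j\leq n-(l-k)$.
\end{proof}

\begin{lemma}\label{L:period}
If $M$ is $(p,h)$-periodic, then $h$ is even and $h\geq4$. Moreover $H^{h-2}=0$, $H^{h-1}\cong\F_p$, and the $p$-part of $H^h(M)$ is non-trivial and cyclic. If $p=2$, then $n\equiv3\pmod4$.
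\end{lemma}

\begin{proof}
Let $u\in H^h$ be periodic. We have $H^h\cong H^0$ and $H^{h-1}\cong H^n$, while $H^1=0$. Hence $h\geq3$. Also $H^{h-2}\cong H^{n-1}=0$ and $H^{h+1}\cong H^1=0$. By \eqref{E:tau}, $\tau_{h-1}=\tau_{h+1}=0$ and $\tau_h=1$. Let $x$ generate $H^{h-1}$.

Suppose first that $n+1\geq3h$. Then $u^2\neq0$, the class $xu$ generates $H^{2h-1}$, and $H^{2h-2}=0$. In particular $x^2=0$. If $h$ is odd, then $p=2$ by graded commutativity. Since $u^2=\Sq^1\Sq^{h-1}u$ and $\Sq^1u=0$, we get $u^2=\Sq^1(xu)=(\Sq^1x)u$. So $\Sq^1x=u$, and $u^2=\Sq^2(x^2)=0$, a contradiction. If $p=2$ and $h\equiv2\pmod4$, then an Adem relation gives
\[
u^2=\Sq^hu=\Sq^2\Sq^{h-2}u+\Sq^{h-1}\Sq^1u=0,
\]
again a contradiction. Thus $h$ is even, and $4\mid h$ if $p=2$.

Suppose now that $n+1=2h$. We must show that $h$ is even, so assume that it is odd. Then $h\geq5$. The linking form on $H^h(M)$ is non-singular and skew-symmetric, so the cyclic $p$-part of this group is $\Z_2$. Thus $p=2$ and $\Sq^1x=u$. By \cite{LMP}, the $\F_2$- and $\Q$-semicharacteristics of a closed oriented manifold of dimension $n\equiv1\pmod 4$ differ modulo $2$ by $w_2w_{n-2}[M]$. Here the difference is
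\[
\sum_{j=1}^{h-1}(\tau_j+\tau_{j+1})\equiv\tau_h=1 .
\]
Hence $z=w_2(M)\neq0$. Both $zx$ and $\Sq^2x$ lie in $H^{h+1}=0$, so
\[
0=\Sq^2(zx)=z^2x+(\Sq^1z)u+z\Sq^2x=(\Sq^1z)u .
\]
As $3\leq n-h$, periodicity gives $\Sq^1z=0$. Then $0=\Sq^1(zx)=zu$, so $z=0$, a contradiction.
\end{proof}

\subsection{Divided difference operators}\label{SS:dd}

In this subsection the coefficients are $\F_p$. We assume that both sphere bundles are orientable over $\F_p$ and that $e_\pm=0$ modulo $p$. Put
\[
R=H^*(L),\qquad R_\pm=\pi_\pm^*H^*(B_\pm),\qquad A_\pm=\pi_\pm^*(\pi_\pm)_!\colon R^j\to R^{j-\ell_\pm}.
\]
By the Gysin sequence, $\pi_\pm^*$ is injective, $\ker A_\pm=R_\pm$, and there is a class $x_\pm$ with $A_\pm x_\pm=1$. The operator $A_\pm$ is $R_\pm$-linear and has square zero. Write $A_\pm^{(j)}$ for the alternating composite $\cdots A_\pm A_\mp A_\pm$ which lowers degree by exactly $j$, if there is one. Thus $A_\pm$ is applied first, and $A_\pm^{(j)}$ kills $R_\pm$.

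Pulling the decomposition back along the path fibration of $M$ gives spherical fibrations $F\to F_\pm$ whose double mapping cylinder is contractible. The operators $A_\pm$ therefore act on $H^*(F)$ as well, and commute with $\iota^*$. By the Mayer--Vietoris sequence,
\begin{equation}\label{E:socle}
\ker A_-\cap\ker A_+=0\quad\text{in }H^j(F),\ j>0 .
\end{equation}
Let $\mu$ be the largest degree in which $\iota^*\colon R\to H^*(F)$ is non-zero. It is positive, since $\iota^*x_\pm\neq0$.

\begin{lemma}\label{L:mu}
Both $A_-^{(\mu)}$ and $A_+^{(\mu)}$ exist. They are non-zero functionals $R^\mu\to\F_p$ with the same kernel. Consequently:
\begin{enumerate}
\item if $a\neq b$, then $\mu$ is a positive multiple of $a+b$;
\item if $a=b=\ell$ and $(A_+^{(q\ell)},A_-^{(q\ell)})\colon R^{q\ell}\to\F_p^2$ is onto, then $\mu\geq(q+1)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\neq v\in\iota^*R^\mu$. If $A_+v=0$, then $A_+(\iota^*x_+\cdot v)=\pm v\neq0$, contradicting the maximality of $\mu$. So $A_+v$ is a non-zero element of $\ker A_+$. If its degree is positive, then $A_-A_+v\neq0$ by \eqref{E:socle}. Continuing in this way, we reach a non-zero class of degree zero. Hence $A_+^{(\mu)}$ exists, and its kernel on $R^\mu$ is that of $\iota^*$. The same holds for $A_-^{(\mu)}$.

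For (1), the existence of both composites means that $\mu$ is congruent modulo $a+b$ to $0$ or $a$, and also to $0$ or $b$. For (2), the hypothesis gives $\mu\geq q\ell$ and $\mu\neq q\ell$, and $\mu$ is a multiple of $\ell$.
\end{proof}

\begin{proposition}\label{P:key}
Suppose that $2\mu\geq n-1$. Then either $M$ is an $\F_p$-homology sphere, or $2\mu=n-1$ and $M$ is $(p,\frac{n+1}2)$-periodic.
\end{proposition}

\begin{proof}
Let $\delta\colon R^j\to H^{j+1}(M)$ be the Mayer--Vietoris boundary, whose kernel is $R_-+R_+$. Restriction $H^*(M)\to R$ has image $S=R_-\cap R_+$ and kernel $J=\operatorname{im}\delta$. The identity $\langle y\,\delta r,[M]\rangle=\pm\langle y|_L\, r,[L]\rangle$ shows that $J$ is its own orthogonal complement under Poincar\'e duality. Hence $\dim J=\dim S$.

Write $D_\pm=A_\pm^{(\mu)}$, and choose $c\in R^\mu$ with $D_\pm c\neq0$. For $0\neq s\in S^j$ we have $D_\pm(sc)=\pm s\,D_\pm c\neq0$. As $\dim L=n-1$, it follows that $S^j=0$ for $j>n-1-\mu$.

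We claim that $\delta(sc)\neq0$ for $0\neq s\in S^j$. Suppose instead that $sc=r_+-r_-$ with $r_\pm\in R_\pm$. We first show that $r_+\in sR$. This is clear if $j=0$. If $j>0$, then $r_+c=0$, since its degree is $2\mu+j>n-1$. The ideal $sR$ is preserved by $A_\pm$, and $r_+\equiv r_-$ modulo $sR$. So, modulo $sR$ and up to sign, multiplication by $r_+$ commutes with both $A_+$ and $A_-$. Therefore
\[
0=D_+(r_+c)\equiv\pm r_+\,D_+c \pmod{sR},
\]
and $D_+c$ is a non-zero scalar. Thus $r_+=sr$ for some $r\in R^\mu$.

Now $0=D_+r_+=\pm s\,D_+r$, so the scalar $D_+r$ vanishes. By Lemma \ref{L:mu}, $D_-r=0$, and hence $D_-r_+=0$. Since also $D_-r_-=0$, we get $D_-(sc)=0$. This contradiction proves the claim.

Put $u=\delta c\in H^{\mu+1}(M)$. By the claim, multiplication by $u$ induces an injection $S\to J$, and this is bijective by dimension. So $J$ lies in degrees $>\mu$, while $S$ lies in degrees $\leq n-1-\mu\leq\mu$. It follows that $u$ is periodic.

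If $2\mu=n-1$, then $M$ is $(p,\frac{n+1}{2})$-periodic. If $\mu=n-1$, then $S=\F_p$ and $M$ is an $\F_p$-homology sphere. In the remaining range we would have $H^\mu(M)\cong S^\mu=0$, $H^{\mu+1}(M)\neq0$ and $H^{\mu+2}(M)\cong H^1(M)=0$. The last equality forces $\mu+2<n$, and the three statements then contradict \eqref{E:tau}.
\end{proof}

\section{Rational spheres of even dimension or of dimension $4k+1$}\label{S:rigid}

Types (III) and (VI) occur only when $n\equiv3\pmod4$. This section treats types (II), (IV) and (V). Only the first of these allows torsion.

\begin{proposition}\label{P:II}
In type {\rm(II)}, for each prime $p$, either $M$ is an $\F_p$-homology sphere or it is $(p,h)$-periodic with $h=\gcd(a+1,b+1)$.
\end{proposition}

\begin{proof}
Here $B_+$ and $B_-$ are oriented, of dimensions $a$ and $b$. Let $m$ be the intersection number of $f_-$ and $f_+$ in $L$. Up to sign, $m$ is the degree of each of the maps $\pi_\pm\colon f_\mp\to B_\pm$. The maps $\rho_\pm$ can be non-zero only on the top cohomology of $B_\pm$, where they are multiplication by $\pm m$.

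Use $\F_p$ coefficients. If $p\nmid m$, then $B_\pm$ are $\F_p$-homology spheres, since they receive maps of degree prime to $p$ from spheres. By \eqref{E:pair}, so is $M$.

If $p\mid m$, then $\rho_\pm=0$ and \eqref{E:pair} splits into short exact sequences. So $i_-^*\colon H^j(M)\to H^j(B_-)$ is an isomorphism for $j\leq b$, and $(i_-)_!\colon H^j(B_-)\to H^{j+a+1}(M)$ is an isomorphism for $j\geq0$. Since $b=n-(a+1)$, the class $t_-$ is periodic. By symmetry, so is $t_+$. Their degrees add up to $n+1$, and Lemma \ref{L:euclid} applies.
\end{proof}

The next lemma will also be used for type (VI).

\begin{lemma}\label{L:twisted}
Suppose that $a=1$, that $\epsilon_+$ is non-trivial on $f_-$, and that $p$ is odd. Then, for all $j\in\Z$,
\[
H^j(B_+;\F_p)\cong H^{j+b+1}(B_+;\F_p^{\epsilon_+})\cong H_{n-2b-2-j}(B_+;\F_p).
\]
\end{lemma}

\begin{proof}
The circle $f_-$ has no cohomology with coefficients in $\F_p^{\epsilon_+}$. By the spectral sequence of $\pi_-$, neither has $L$. The twisted Gysin sequence of $\pi_+$ gives the first isomorphism. The second is Poincar\'e duality on $B_+$, which has dimension $n-1-b$ and orientation character $\epsilon_+$.
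\end{proof}

\begin{proposition}\label{P:IV}
In type {\rm(IV)}, $M$ is a homotopy sphere.
\end{proposition}

\begin{proof}
Put $m=b+1$, so that $n=2m+1\equiv1\pmod4$ and $\dim B_+=m+1$. As $\pi_2(M)$ is finite, $\pi_1(B_+)\cong\pi_1(L)\cong\pi_1(F)\cong\Z$, and this group is generated by $f_-$. So $\epsilon_+$ is non-trivial on $f_-$, and there is $x\in H^1(B_+)$ with $\rho_+x=1$. In particular $t_-=0$ and $e_-=0$.

Let $p$ be odd, and use $\F_p$ coefficients. By Lemma \ref{L:twisted}, $H^j(B_+)=0$ for $j\geq2$, and the twisted cohomology of $B_+$ vanishes in degrees $\leq b$. By \eqref{E:pair}, $(i_-)_!$ is then onto $H^j(M)$ for $j\geq2$, and $i_-^*$ is onto in degrees $\leq2b$. Hence $H^j(M)=t_-H^{j-2}(M)=0$ for $2\leq j\leq 2b+2=n-1$.

Now use $\F_2$ coefficients. By Lemma \ref{L:period}, $M$ is not $(2,m+1)$-periodic. If $e_+=0$, then $\mu\geq a+b=m$ by Lemma \ref{L:mu}, and Proposition \ref{P:key} shows that $M$ is an $\F_2$-homology sphere.

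Suppose that $e_+\neq0$. Then $t_+\neq0$, so \eqref{E:pair} shows that $i_-^*$ is an isomorphism in degrees $\leq m-1$. Since $\rho_+(xs)=i_-^*s$ for $s\in H^*(M)$, the other sequence in \eqref{E:pair} gives
\[
H^j(B_+)=H^j(M)\oplus x\,H^{j-1}(M)\qquad(j\leq m),
\]
with both summands mapping in injectively. Also $x^2=\Sq^1x=0$, since $x$ is an integral class. Put $u=(i_+)_!x\in H^{m+1}(M)$.

Let $0\neq s\in H^j(M)$ with $j<m$. Then $xs\neq0$, so it pairs non-trivially with $H^{m-j}(B_+)$. As $x^2=0$, there is $s'\in H^{m-j}(M)$ with
\[
\langle uss',[M]\rangle=\langle xss',[B_+]\rangle\neq0 .
\]
Thus $u$ is injective on $H^j(M)$ for $j<m$. The case $j=0$ shows that $u$ is non-zero on $H^m(M)$, a space of dimension at most $\dim H^m(B_+)=\dim H^1(B_+)=1$. So $u$ is injective in all degrees $\leq m$, and is periodic by Poincar\'e duality. This is a contradiction.
\end{proof}

In type (V) we first need the rational cohomology ring of $L$. Let $\alpha_\pm\in H^\ell(L)$ be the Euler class of $T_\pm$. Since $\ell$ is even, $\alpha_\pm(f_\pm)=2$ and $\alpha_\pm^2=\pi_\pm^*p_{\ell/2}(\nu_\pm)$. In particular $e_\pm=0$ rationally, so the operators of \S\ref{SS:dd} have the same properties over $\Q$. The map $H^j(L;\Q)\to H^j(F;\Q)$ is an isomorphism for $j<n-1$, because $M$ is a rational sphere. By Theorem \ref{T:types} and Poincar\'e duality, $H^*(L;\Q)$ is therefore generated by $H^\ell(L;\Q)\cong\Q^2$. By \eqref{E:socle}, this space has a basis $\omega_+,\omega_-$ dual to $f_+,f_-$.

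\begin{lemma}\label{L:cartan}
After relabeling and reorienting the bundles,
\[
\alpha_+=2\omega_+-\omega_-,\qquad\alpha_-=2\omega_--c\,\omega_+,
\]
where $c=1,2,3$ for $g=3,4,6$ respectively. The map $(A_+^{(2\ell)},A_-^{(2\ell)})$ sends $\omega_+^2$, $\omega_+\omega_-$, $\omega_-^2$ to $(1,0)$, $(1,1)$, $(0,c)$. Moreover $c\,\alpha_+^2=(c-4)\,\omega_-^2$.
\end{lemma}

\begin{proof}
Work over $\Q$, and write $\alpha_\pm=2\omega_\pm-c_\pm\omega_\mp$ with $c_\pm\in\Z$. We have $R=R_\pm\oplus\alpha_\pm R_\pm$ and $\alpha_\pm^2\in R_\pm$. So there are algebra involutions $s_\pm$ which fix $R_\pm$ and negate $\alpha_\pm$. They act as $-1$ in the top degree, and as reflections on $R^\ell$ with mirrors $\Q\omega_\mp$. Let $W$ be the group they generate.

The binary form $y\mapsto\langle y^g,[L]\rangle$ on $R^\ell$ is non-zero and vanishes on the mirror of every reflection in $W$. So there are at most $g$ mirrors. If there are two, then $s_+$ and $s_-$ commute. If there are more, then $W$ consists of matrices of determinant $\pm1$ permuting a finite set of at least three lines. In either case $W$ is finite, hence dihedral of order $2g'$ with $g'\leq g$. Since $R^W=R_-\cap R_+=\Q$, the ring $R$ is a quotient of the coinvariant algebra of $W$, whose top degree is $g'\ell$. Hence $g'=g$. The trace of $s_+s_-$ on $R^\ell$ is $c_+c_--2$, so $c_+c_-=1,2,3$ for $g=3,4,6$. This gives the stated normalization.

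Since $\omega_\mp$ and $\alpha_\pm^2$ lie in $R_\pm$, we have $0=A_\pm(\alpha_\pm^2)=4A_\pm(\omega_\pm^2)-4c_\pm\omega_\mp$. The three values follow, and $\alpha_+^2$ is sent to $(0,c-4)$. The map is injective on $R^{2\ell}$ by \eqref{E:socle}, which gives the last identity.
\end{proof}

\begin{proposition}\label{P:V}
In type {\rm(V)}, $M$ is a homotopy sphere.
\end{proposition}

\begin{proof}
Fix a prime $p$. It suffices to show that $e_\pm=0$ modulo $p$ and that $2\mu\geq n-1$, with strict inequality if $g=3$. Indeed, $(n+1)/2$ is odd when $g\in\{4,6\}$, so Proposition \ref{P:key} and Lemma \ref{L:period} then show that $M$ is an $\F_p$-homology sphere.

Consider the evaluation map
\[
\mathrm{ev}\colon H^\ell(L;\F_p)\to\F_p^2,\qquad y\mapsto(y(f_+),y(f_-)).
\]
If it is onto, then $e_\pm=0$ modulo $p$ by the Gysin sequence, and $\mu\geq2\ell$ by Lemma \ref{L:mu}. This is enough when $g\in\{3,4\}$. Note that $\mathrm{ev}(\alpha_+)=(2,-1)$ and $\mathrm{ev}(\alpha_-)=(-c,2)$.

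\smallskip\noindent\emph{Case $g=6$.} These two vectors have determinant $1$, so $\mathrm{ev}$ is onto and $\omega_\pm$ come from integral classes. By Lemma \ref{L:cartan}, the reductions of $\omega_+^2$ and $\omega_+\omega_-$ verify Lemma \ref{L:mu}(2) with $q=2$. So $\mu\geq3\ell=(n-1)/2$.

\smallskip\noindent\emph{Case $g=3$.} The manifold $B_+$ has dimension $2\ell$ and middle Betti number one. So there is $\beta\in H^\ell(B_+)$ with $\langle\beta^2,[B_+]\rangle=\pm1$. Rationally $\pi_+^*\beta=\lambda\omega_-$, where $\lambda=\pi_+^*\beta(f_-)\in\Z$. By Lemma \ref{L:cartan}, $p_{\ell/2}(\nu_+)=-3\beta^2/\lambda^2$ rationally. This class is integral, so $\lambda=\pm1$. Then $\mathrm{ev}(\pi_+^*\beta)=(0,\pm1)$ and $\mathrm{ev}(\alpha_-)=(-1,2)$ span $\F_p^2$.

\smallskip\noindent\emph{Case $g=4$, $\ell=4$.} We show that this case does not occur. Identify $H^*(B_+;\Q)$ with $R_+$, and put $\omega=\omega_-$. We have $\omega^2\neq0$, and $\omega^3\neq0$ by Poincar\'e duality on the $12$-manifold $B_+$. Write $p_1(\nu_+)=\gamma\omega$. Then $\gamma$ is the Pontryagin number of $T_+$ on $f_-\cong\sph^4$. The Euler number there is $-1$, so $\gamma\equiv2\pmod4$. Also $p_2(\nu_+)=-\omega^2$ by Lemma \ref{L:cartan}, and $p_3(\nu_+)=0$. The rational Pontryagin classes of $M$ vanish, so those of $B_+$ are
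\[
p_1=-\gamma\omega,\qquad p_2=(\gamma^2+1)\omega^2,\qquad p_3=-(\gamma^3+2\gamma)\omega^3 .
\]
As $H^6(B_+;\Q)=0$, the signature theorem gives
\[
0=62p_3-13p_1p_2+2p_1^3=-(51\gamma^3+111\gamma)\,\omega^3 .
\]
This forces $\gamma=0$, a contradiction.

\smallskip\noindent\emph{Case $g=4$, $\ell=2$.} The determinant is $2$, so $\mathrm{ev}$ is onto for odd $p$. For $p=2$ we have $\mathrm{ev}(\alpha_+)=(0,1)$. So $e_-=0$, and $\mathrm{ev}$ is onto unless $e_+\neq0$. Suppose that $e_+\neq0$, and let $\beta_j$ denote Betti numbers over $\F_2$. The $6$-manifolds $B_\pm$ are simply connected, and the two Gysin sequences give
\[
\beta_2(B_+)=\beta_2(L)=\beta_2(B_-)+1,\qquad\beta_3(B_+)-1=\beta_3(L)=\beta_3(B_-).
\]
Hence $\chi(B_+)=\chi(B_-)+1$. This is impossible, since $\chi(L)=2\chi(B_\pm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and of $(2)\Rightarrow(1)$ in Theorem \ref{A}]
Let $n\geq6$ with $n\not\equiv3\pmod4$, and suppose that the double disk bundle $M$ is not a homotopy sphere. By Theorem \ref{T:types} and Propositions \ref{P:IV} and \ref{P:V}, the decomposition has type (II). Put $h=\gcd(a+1,b+1)$. By Proposition \ref{P:II}, $M$ is $(p,h)$-periodic for every prime $p$ at which it has torsion, and there is at least one such prime.

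By Lemma \ref{L:period}, $h\geq4$ is an even proper divisor of $n+1$. So $n$ is odd and $(n+1)/2$ is composite. This proves $(2)\Rightarrow(1)$ for $n\geq6$, since (2) then implies $n\not\equiv3\pmod4$. For $n\leq4$, every rational sphere is a homotopy sphere, hence homeomorphic to $\sph^n$.

Since $n+1\equiv2\pmod4$, we have $h\equiv2\pmod4$, and $(n+1)/h$ is odd and at least $3$. Lemma \ref{L:period} also shows that every torsion prime $p$ is odd, and that the corresponding $p$-part of $H^h(M)$ is non-trivial and cyclic. Theorem \ref{B} follows.
\end{proof}

\begin{remark}
This proof covers even $n$ without using \cite[Section 3]{DK}. The proof of \cite[Proposition 3.2]{DK} uses that a non-zero torsion class has non-zero product with every non-zero class in $H^{\ell_+}(L)\cong\Z$. The Leray--Hirsch theorem guarantees this only for a generator. The case $p\mid m$ of Proposition \ref{P:II} accounts for the other possibility.
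\end{remark}

\section{Highly connected rational spheres}\label{S:conn}

To prove Theorem \ref{C}, it remains to examine types (III) and (VI).

\begin{lemma}\label{L:III}
In type {\rm(III)}, suppose that $M$ is $\lfloor(n-2)/3\rfloor$-connected. Then, for each $p$, $M$ is an $\F_p$-homology sphere or is $(p,\frac{n+1}2)$-periodic.
\end{lemma}

\begin{proof}
If the integral classes $e_\pm$ vanish, then $\mu\geq a+b=(n-1)/2$ by Lemma \ref{L:mu}, and Proposition \ref{P:key} applies. So suppose, by symmetry, that $e_+\neq0$. Let $j>0$ be minimal with $H_j(M)\neq0$, so that $H^i(M)=0$ for $0<i\leq j$. Since $t_+\neq0$, we have $j\leq b$.

The class $e_+=i_+^*t_+\in H^{b+1}(B_+)$ is torsion, and $B_+$ is oriented of dimension $2a+b$. By duality, $H^{2a}(B_+)\neq0$. If $2a\leq j$, then $a<b$, and \eqref{E:pair} gives first $H^a(B_-)=0$ and then $H^{2a}(B_+)=0$. Therefore $j\leq2a-1$. It follows that $3j\leq2b+2a-1=n-2$, contrary to the hypothesis.
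\end{proof}

\begin{lemma}\label{L:VI}
In type {\rm(VI)}, for each $p$, $M$ is an $\F_p$-homology sphere or is $(p,4)$-periodic.
\end{lemma}

\begin{proof}
The character $\epsilon_\pm$ is non-trivial on $\pi_1(L)$ and trivial on $f_\pm$. It is therefore non-trivial on $f_\mp$.

Let $p$ be odd, and use $\F_p$ coefficients. The group $\pi_1(B_+)$ is a quotient of $Q_8$, so $H_1(B_+)=0$. By Lemma \ref{L:twisted}, $H^2(B_+)=0$ and $H^3(B_+)\cong\F_p$. The same lemma shows that the twisted cohomology of $B_-$ vanishes in degrees $\leq1$. So $i_+^*$ is injective in degrees $\leq3$. Hence $H^2(M)=0$ and $\dim H^3(M)\leq1$, and the claim follows from Poincar\'e duality.

Let $p=2$, and regard $\epsilon_\pm$ as classes in $R_\pm^1$. Then $A_\pm\epsilon_\mp=1$, so $e_\pm=0$ modulo $2$. If $U$ is the Thom class of $\nu_+$, then $\Sq^1U=w_1(\nu_+)U$. Since $\Sq^1$ commutes with the coboundary of $(DB_+,L)$, this gives $A_+(\epsilon_-^2)=\epsilon_+$. Thus $(A_+^{(2)},A_-^{(2)})$ sends $\epsilon_+\epsilon_-$ to $(1,1)$ and $\epsilon_-^2$ to $(1,0)$. By Lemma \ref{L:mu}, $\mu\geq3$, and Proposition \ref{P:key} applies.
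\end{proof}

We also need the following consequence of the $h$-cobordism theorem.

\begin{lemma}\label{L:disk}
Let $W$ be a compact smooth manifold with simply connected boundary, homotopy equivalent to $\sph^m$, where $m\geq3$ and $\dim W\geq2m+1$. Then $W$ is a linear disk bundle over $\sph^m$.
\end{lemma}

\begin{proof}
By general position, a homotopy equivalence $\sph^m\to W$ is homotopic to an embedding in the interior. The complement of an open tubular neighborhood is a simply connected $h$-cobordism, and hence a product. See \cite[Theorem VII.4.4]{Ko}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $M$ is a double disk bundle, and let $p$ be a prime at which it has torsion. By Section \ref{S:rigid} and Lemmas \ref{L:III} and \ref{L:VI}, $M$ is $(p,h)$-periodic for some $h$. Since $H^{h-1}(M;\F_p)\neq0$, the connectivity hypothesis gives $h>(n+1)/3$. Hence $h=(n+1)/2$. As $h$ is even, $n\equiv3\pmod4$.

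For $0<j<h-1$, periodicity and duality give
\[
\dim H^j(M;\F_p)=\dim H^{j+h}(M;\F_p)=\dim H^{h-1-j}(M;\F_p).
\]
One of $j$ and $h-1-j$ is at most $(n-3)/4$, so these groups vanish. This holds for every torsion prime, so $M$ is $(h-2)$-connected. By Lemma \ref{L:period}, $H^h(M)$ is cyclic.

Conversely, a homotopy sphere of dimension at least six is a union of two disks \cite{Sm}. Suppose that $n=2m+1$ and that $M$ is $(m-1)$-connected, with $H_m(M)\cong H^{m+1}(M)$ cyclic. Represent a generator by an embedded $\sph^m$, and let $W$ be the complement of an open tubular neighborhood. Both $W$ and $\partial W$ are simply connected. The group $H^i(W)\cong H_{n-i}(M,\sph^m)$ is $\Z$ for $i=0,m$ and is zero otherwise. So $W\simeq\sph^m$, and $W$ is a disk bundle by Lemma \ref{L:disk}.
\end{proof}

\section{Rational spheres with periodic cohomology}\label{S:ex}

Fix $n,h,r,d$ as in Theorem \ref{D}, and put $a=h-1$ and $b=rh-1$. We shall find a manifold $B^b$ and a rank $h$ vector bundle over it whose sphere bundle also bounds a disk bundle over $\sph^a$.

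We use the following form of simply connected surgery \cite[Chapter II]{Br}. Consider a degree one normal map from a compact manifold of odd dimension $\geq5$ to a simply connected Poincar\'e pair, which is a homotopy equivalence on the (possibly empty) boundary. Any such map is normally bordant, relative to the boundary, to a homotopy equivalence. We also use Serre's results \cite{Se} that, for a prime $p>n$, the stable stems $\pi_i^s$ and the groups $\pi_i(B\SO(h))$ have no $p$-torsion for $i\leq n$.

\begin{lemma}\label{L:K}
There is a CW complex $K$ with exactly one cell in each of the dimensions $0$, $jh-1$ and $jh$ $(1\leq j\leq r+1)$, and an oriented rank $h$ vector bundle $\xi$ over $K$ with Euler class $e$, such that
\[
H^*(K)=\Z[e]/(de,\,e^{r+2}).
\]
\end{lemma}

\begin{proof}
By Cartan's calculation \cite{Ca}, in degrees below $a+2(p-1)$ the ring $H^*(K(\Z_{p^k},a);\F_p)$ is free graded commutative on the fundamental class and its $k$-th Bockstein. Since all prime factors of $d$ exceed $n$, it follows that $H^*(K(\Z_d,a))=\Z[e]/(de)$ in degrees $\leq n+2$, where $\deg e=h$. Let $K$ be the $(n+1)$-skeleton of a minimal cell structure \cite[Proposition 4C.1]{Ha}.

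Let $\Phi$ be the homotopy fiber of the Euler class $B\SO(h)\to K(\Z,h)$. The obstructions to lifting $e$ lie in $H^{i+1}(K;\pi_i\Phi)$ with $i\leq n$. This group is the cokernel of multiplication by $d$ on $\pi_i\Phi$ if $i+1=jh$, is its kernel if $i+1=jh-1$, and is zero otherwise. As $T\sph^h$ has Euler number $2$, the map $\pi_i\Phi\to\pi_i(B\SO(h))$ has kernel of order at most two. So the torsion of $\pi_i\Phi$ has order prime to $d$, and $\pi_i\Phi$ is finite for odd $i$. All the obstruction groups vanish.
\end{proof}

Let $E$ be the sphere bundle of $\xi$. By the Gysin sequence, $E$ has the homology of $\sph^a$ in degrees below $n+a$. Hence there is an $(n+1)$-connected map $\sph^a\to E$. Also, cap product with $e$ is an isomorphism $H_j(K)\to H_{j-h}(K)$ for $h<j\leq n$.

Let $X$ be the $b$-skeleton of $K$. A generator $[X]$ of $H_b(X)\cong\Z$ maps to a generator of $H_b(K)\cong\Z_d$. So $e^j\cap[X]$ generates $H_{b-jh}(X)\cong\Z_d$ for $1\leq j\leq r-1$. It follows that $X$ is a simply connected Poincar\'e complex of dimension $b$.

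\begin{lemma}\label{L:B}
There are a closed smooth $b$-manifold $B$ and a homotopy equivalence $g\colon B\to X$ with the following property. The sphere bundle $L$ of $g^*\xi$ bounds a compact stably parallelizable manifold over which the natural map $L\to E$ extends.
\end{lemma}

\begin{proof}
Consider the bordism group of closed $b$-manifolds $B$ with a map $g\colon B\to K$ and a stable trivialization of $TB\oplus g^*\xi$. The sphere bundle of $g^*\xi$ is then stably framed and maps to $E$. This defines a homomorphism $\partial$ from the bordism group to $\Omega^{\mathrm{fr}}_{n-1}(E)$.

The stable stems $\pi_i^s$, $0<i\leq n$, have order prime to $d$, and $\widetilde H_*(K)$ is annihilated by $d$. By the Atiyah--Hirzebruch spectral sequence, every class in $H_n(K)$ is therefore represented by a closed stably framed manifold $f\colon Z\to K$. Let $B_0\subset Z$ be the zero set of a transverse section of $f^*\xi$, and let $g_0=f|_{B_0}$. Then $(g_0)_*[B_0]=\pm e\cap f_*[Z]$, and we choose $Z$ so that this is the image of $[X]$. On the complement of a tubular neighborhood of $B_0$, the normalized section is a map to $E$. Hence $\partial[B_0,g_0]=0$.

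By cellular approximation, $g_0$ may be taken to map into $X$, and its degree is then $1$ modulo $d$. The attaching map $\sph^b\to X$ of the $(b+1)$-cell of $K$ has degree $\pm d$. With the structure induced from that cell, it represents zero in the bordism group. Adding suitably oriented copies of it, we obtain a degree one normal map to $X$ in the same bordism class. Since $b\geq7$ is odd, this map is normally bordant to a homotopy equivalence $g\colon B\to X$, and $\partial[B,g]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take $B$, $g$ and $L$ from Lemma \ref{L:B}. The manifold $L$ is simply connected, of dimension $a+b=n-1$. By the Gysin sequence, its cohomology is concentrated in degrees $0,a,b,a+b$, and fiber integration identifies $H^a(L)$ with $d\Z\subset H^0(B)$. The same description of $H^a(E)$ shows that $L\to E$ is an isomorphism on $H^a$. By Poincar\'e duality, $L$ has the cohomology of $\sph^a\times\sph^b$.

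Let $W_0\to E$ be the null-bordism from Lemma \ref{L:B}. Up to homotopy this map factors through a map $q\colon W_0\to\sph^a$, and $q|_L$ is an isomorphism on $H^a$. Let $Y$ be the mapping cylinder of $q|_L$. The groups $H^*(Y,L)$ are $\Z$ in degrees $b+1$ and $n$, and zero otherwise. They are identified by the coboundary with $H^b(L)$ and $H^{n-1}(L)$. Poincar\'e duality for $L$ thus shows that $(Y,L)$ is a Poincar\'e pair of dimension $n$.

The map $q$ and a stable framing of $W_0$ give a degree one normal map $(W_0,L)\to(Y,L)$ which is the identity on $L$. Since $n$ is odd, surgery produces a manifold $W\simeq\sph^a$ with boundary $L$. By Lemma \ref{L:disk}, $W$ is a linear disk bundle of rank $b+1=rh$ over $\sph^a$.

Let $M=D(g^*\xi)\cup_LW$, which is simply connected. Apply \eqref{E:pair} with $B_-=B$ and $B_+=\sph^a$. The map $\rho_+\colon H^a(\sph^a)\to H^0(B)$ is multiplication by $\pm d$. So $H^j(M)=0$ for $0<j<h$, $H^h(M)\cong\Z_d$, and $H^j(M)\cong H^{j-h}(X)$ for $j>h$. These are the required groups.
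\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{A}]
Suppose that (2) fails. If $n=5$, the Wu manifold shows that (1) fails \cite{DGK}. Otherwise $n$ is odd and $(n+1)/2$ is composite.

If $n\equiv3\pmod4$, put $h=(n+1)/2\geq4$, and pull back the unit tangent bundle of $\sph^h$ by a map of degree $d\geq1$. The total space is a union of two copies of $D^h\times\sph^{h-1}$, and is a rational sphere with $H^h\cong\Z_{2d}$.

If $n\equiv1\pmod4$, write $(n+1)/2=s(r+1)$ with $s\geq3$ and $r\geq2$. Apply Theorem \ref{D} with $h=2s$ and $d$ any prime larger than $n$.

In both cases, varying $d$ gives infinitely many homotopy types.
\end{proof}

\begin{remark}\label{R:G2}
Neither periodicity nor cyclicity holds in general when $n\equiv3\pmod4$. The space $N=\mathrm G_2/\SO(4)$ has cohomogeneity one under $\SU(3)$ and has the rational cohomology of $\mathbb HP^2$. Its Poincar\'e polynomial over $\F_2$ is $1+t^2+t^3+t^4+t^5+t^6+t^8$ \cite{BH}.

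Since $B\sph^3\to K(\Z,4)$ is a rational equivalence, there is a principal $\sph^3$-bundle $M^{11}\to N$ whose Euler class is divisible by $2$ and rationally non-zero. Then $M$ is a rational sphere, and it is a double disk bundle by \cite[Proposition 3.1]{DGK}. Its Betti numbers over $\F_2$ are
\[
1,\,0,\,1,\,2,\,1,\,2,\,2,\,1,\,2,\,1,\,0,\,1 .
\]
By Lemma \ref{L:period}, $M$ is not $(2,h)$-periodic for any $h$. By \eqref{E:tau}, $\tau_6=2$, so the middle group $H^6(M)$ is not cyclic. We do not know whether periodicity always holds at odd primes.
\end{remark}

\end{document}
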